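\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\sDet}{\operatorname{sDet}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary proof of localization for CS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Serganova--Vaintrob localization theorem for CS manifolds,
with its explicit local contributions, using neither distributions nor
asymptotics. A polynomial cutoff and Fubini's theorem reduce it to the
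fundamental theorem of calculus.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{SV}, Serganova and Vaintrob extend the localization formula of
Schwarz and Zaboronsky \cite{SZ} from real supermanifolds to CS manifolds.
Their theorem computes the integral of a Berezinian form invariant under an
odd vector field $Q$ from its values at the zeros of $Q$. They use it to
show that certain homogeneous superspaces have nonzero volume, and hence
to construct splitting subgroups of quasireductive supergroups, a subject
developed further in \cite{SSV}.

The proof in \cite{SV} rests on a calculus of distributions on CS manifolds,
and the proof in \cite{SZ} on the method of stationary phase. Here we give
a short proof in which every integrand is smooth and compactly supported,
and no limit is taken.

\subsection{Notation and conventions}

A \emph{CS manifold} $X$ is a ringed space locally isomorphic to
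$\rr^{n\mid k}=(\rr^n,\,C^\infty_\cc\otimes\Lambda[\theta_1,\dots,\theta_k])$.
We refer to \cite{DM,W} for the foundations. Points, open sets, supports and
orientations are those of the underlying manifold. Let $J$ be the ideal sheaf
generated by the odd functions. Its sections are the functions whose value at
every point is zero, and $J^{k+1}=0$.

An oriented coordinate system
$(v_a)=(x_1,\dots,x_n\mid\theta_1,\dots,\theta_k)$ gives a local generator
$D$ of the Berezinian bundle $\Ber_X=\sDet(T^*X)$. We call sections of
$\Ber_X$ \emph{forms}, and normalize their integral by
\[
\int fD=\int_{\rr^n}\partial_{\theta_1}\cdots\partial_{\theta_k}f\;
dx_1\cdots dx_n .
\]
(If the odd derivatives are taken in the opposite order, the constant in
Definition~\ref{def:loc} must be multiplied by $(-1)^m$.) An odd vector field
$Q=\sum_a q_a\partial_{v_a}$, where $q_a=Qv_a$, acts on forms by the Lie
derivative
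\begin{equation}\label{eq:lie}
Q(fD)=\sum_a\partial_{v_a}(q_af)\,D .
\end{equation}
This formula gives the Leibniz rule
$Q(f\omega)=(Qf)\omega+(-1)^{|f|}fQ\omega$. With a partition of unity, it
also gives $\int_XQ\omega=0$ for compactly supported $\omega$.

\subsection{The localization theorem}

Throughout, $X$ is an oriented CS manifold equipped with
\begin{itemize}
\item a smooth action of a compact torus $T$, with Lie algebra $\tlie$;
\item a $T$-invariant odd vector field $Q$ whose square is the vector field
of an element of $\tlie_\cc$, also written $Q^2$.
\end{itemize}
In the language of \cite{SV}, this is an action of a CS $Q$-group. No reality
condition is imposed on $Q$ or on $Q^2$.

A point $p$ is \emph{fixed} if $(Qf)(p)=0$ for all functions $f$. The fixed
points form a closed $T$-stable set $X^Q$. At a fixed point, $Q$ preserves the
maximal ideal $\mathfrak m_p$ and so acts on
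$T_p^*X=\mathfrak m_p/\mathfrak m_p^2$. The point is \emph{nondegenerate} if
this action is invertible.

\begin{thm}[Localization, \cite{SV}]\label{thm:main}
Suppose that the fixed points are isolated and nondegenerate. Then there are
linear isomorphisms $\Loc_p:\Ber_X|_p\to\cc$, for $p\in X^Q$, such that every
compactly supported form $\omega$ with $Q\omega=0$ satisfies
\[
\int_X\omega=\sum_{p\in X^Q}\Loc_p(\omega|_p).
\]
\end{thm}

We prove this together with the explicit formula for $\Loc_p$ found in
\cite{SV}; see Theorem~\ref{thm:precise}. The form $\omega$ need not be
$T$-invariant.

\subsection{Idea of the proof}

Suppose $\sigma$ is a $T$-invariant odd function, and put $u=1-Q\sigma$.
Multiplying $\omega$ by $u$ preserves the equation $Q\omega=0$, the integral,
and the values at the fixed points. Away from the fixed points it is easy to
arrange that $Q\sigma=1$ modulo nilpotents. There $u$ is nilpotent, so
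\emph{a power of $u$ is a cutoff function}. This moves $\omega$ into small
charts around the fixed points.

In such a chart $Q$ is a sum of vector fields, each involving only two even
and two odd coordinates. Integrating out all the other coordinates leaves an
invariant function on $\rr^{2\mid2}$. For such a function, invariance says that
the integrand, written in polar coordinates, is a radial derivative.

\subsection{Comparison with earlier proofs}

The closest argument is that of \cite{SV}. From it we keep the plan of
passing to a linear chart and treating one $(2|2)$-dimensional block at a
time. The chart in Lemma~\ref{lm:chart} is theirs as well
\cite[\S4.3]{SV}, and we include its construction. The two main steps are
different.

First, the linear calculation in \cite[\S3]{SV} multiplies $\omega$ by a
singular function $\theta/z$. This requires generalized functions on CS
manifolds, their pullbacks under submersions, delta functions along
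subspaces, and the fundamental solution of $\bar\partial$. Integrating out
the other blocks \emph{first} removes the need for all of these. What remains
is Lemma~\ref{lm:plane}, a form of the well-known identity behind the
dimensional reduction of Parisi and Sourlas \cite{PS,KLP}.

Second, the reduction to a neighborhood in \cite[Theorem~1]{SZ} and
\cite[\S\S4.1--4.2]{SV} solves $Q\beta=1$ on the complement of $X^Q$ by
$\beta=\sigma/Q\sigma$, and then combines $\beta$ with invariant bump
functions. This device goes back to Berline and Vergne \cite{BV}; see
\cite{V} for related cutoffs in equivariant cohomology. We take from
\cite{SZ} the idea of producing $\sigma$ by averaging, and from \cite{SV} the
normalization of $Q\sigma$ modulo nilpotents. The rest of the reduction is
replaced by the single expression $(1-Q\sigma)^N\omega$, which we have not
seen used for this purpose.

The other standard route studies $\int e^{itQ\sigma}\omega$ as $t\to\infty$,
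as in \cite{SZ,Z} for real supermanifolds, or its Gaussian variant
$\int e^{-tQ\sigma}\omega$, as in \cite{B,PZ}. There one must give $Q\sigma$ a
nondegenerate Hessian at the fixed points, justify the limit, and eliminate
the Hessian from the answer. Our argument uses a linear chart in place of
these three steps. It imposes no condition on $\sigma$ near the fixed points
and contains no estimates.

\subsection{Structure of the paper}

Section~\ref{sec:alg} defines the local contributions and states the precise
theorem. Section~\ref{sec:lin} treats a linear space, and
Section~\ref{sec:red} deduces the general case. Beyond the foundations
recalled above, we use no result from the papers cited.

\section{Linear algebra}\label{sec:alg}

Let $p$ be an isolated nondegenerate fixed point. Since $T$ is connected and
preserves $X^Q$, it fixes $p$. It therefore acts on $W=T^*_pX=W_0\oplus W_1$,
preserving the real cotangent space $W_{0,\rr}\subset W_0$ of the underlying
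manifold.

A real representation of a torus is a sum of trivial lines and planes on which
the torus acts by rotations. No trivial line occurs in $W_{0,\rr}$, because
$Q^2\in\tlie_\cc$ acts invertibly. So $W_{0,\rr}$ has a basis
$x_1,y_1,\dots,x_m,y_m$ with
\[
t\,x_j=-\chi_j(t)\,y_j,\qquad t\,y_j=\chi_j(t)\,x_j\qquad(t\in\tlie_\cc)
\]
for some weights $\chi_j$. Changing the signs of $y_1$ and $\chi_1$ if
necessary, we make this basis positively oriented. (When $m=0$, the point is
taken to be positively oriented.) Put $\lambda_j=\chi_j(Q^2)$, and define
$\xi_j,\eta_j\in W_1$ by the first two of the relations
\begin{equation}\label{eq:rel}
Qx_j=\xi_j,\qquad Qy_j=\eta_j,\qquad
Q\xi_j=-\lambda_jy_j,\qquad Q\eta_j=\lambda_jx_j ;
\end{equation}
the last two then follow. As $Q$ is invertible, the complex numbers
$\lambda_j$ are nonzero and $\xi_1,\eta_1,\dots,\xi_m,\eta_m$ is a basis of
$W_1$. We call the resulting basis of $W$ \emph{adapted}, and write $D_W$ for
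the generator of $\sDet(W)=\Ber_X|_p$ that it defines.

\begin{defi}\label{def:loc}
Let $\Loc_W:\sDet(W)\to\cc$ be the linear isomorphism with
\[
\Loc_W(D_W)=\frac{(2\pi)^m}{\lambda_1\cdots\lambda_m}.
\]
\end{defi}

This is the functional $(2\pi)^m\Pf(W)^{-1}\det(Q|_{W_0})$ of
\cite[\S2]{SV}. Indeed, $\Pf(W)$ is defined there as
$\lambda_1\cdots\lambda_m$, and $\det(Q|_{W_0})$ pairs to $1$ with $D_W$
because $Q$ carries our even basis to our odd basis. The proof below works for
any adapted basis, and Remark~\ref{rmk:indep} shows that the choice does not
affect $\Loc_W$.

\begin{thm}[Precise form of Theorem~\ref{thm:main}]\label{thm:precise}
If the fixed points are isolated and nondegenerate, and $\omega$ is a
compactly supported form with $Q\omega=0$, then
\[
\int_X\omega=\sum_{p\in X^Q}\Loc_{T_p^*X}(\omega|_p).
\]
\end{thm}

\section{Calculation on a linear space}\label{sec:lin}

Consider $\rr^{2m\mid2m}$ with coordinates $x_j,y_j,\xi_j,\eta_j$, ordered as
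above, and with $Q$ given by \eqref{eq:rel} for some nonzero
$\lambda_j\in\cc$. Thus $Q=Q_1+\dots+Q_m$, where
\begin{equation}\label{eq:Qj}
Q_jf=\partial_{x_j}(\xi_jf)+\partial_{y_j}(\eta_jf)
-\lambda_j\partial_{\xi_j}(y_jf)+\lambda_j\partial_{\eta_j}(x_jf).
\end{equation}
Each coefficient has been moved inside its derivative, which is allowed since
it does not depend on that variable. In particular, \eqref{eq:lie} gives
$Q(fD)=(Qf)D$.

\begin{prop}\label{prop:lin}
If $f$ is a compactly supported function on $\rr^{2m\mid2m}$ with $Qf=0$, then
\[
\int fD=\frac{(2\pi)^m}{\lambda_1\cdots\lambda_m}\,f(0).
\]
\end{prop}

\subsection{The $(2|2)$-dimensional case}

\begin{lm}\label{lm:plane}
Proposition~\ref{prop:lin} holds for $m=1$.
\end{lm}

\begin{proof}
Drop the index $j$, and write the even part of $f$ as
$a(x,y)+b(x,y)\,\eta\xi$. Since $Q(\eta\xi)=\lambda(x\xi+y\eta)$, the odd part
of the equation $Qf=0$ reads
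\begin{equation}\label{eq:ab}
(\partial_xa+\lambda xb)\,\xi+(\partial_ya+\lambda yb)\,\eta=0 .
\end{equation}
In polar coordinates $(r,\varphi)$ this gives $\partial_ra=-\lambda rb$. Hence
\[
\int fD=\int_0^{2\pi}\!\!\int_0^\infty b\,r\,dr\,d\varphi
=-\frac1\lambda\int_0^{2\pi}\!\!\int_0^\infty\partial_ra\,dr\,d\varphi
=\frac{2\pi}{\lambda}\,a(0).\qedhere
\]
\end{proof}

\subsection{The induction step}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
The case $m=0$ is trivial. For $m\ge1$, write $Q=Q_1+Q'$, and let $I$ denote
Berezin integration over the coordinates with index $j\ge2$. The even operator
$I$ commutes with $Q_1$. It kills $Q'f$, which by \eqref{eq:Qj} is a sum of
derivatives in the variables of integration. So the compactly supported
function $If$ on $\rr^{2\mid2}$ satisfies $Q_1(If)=I(Qf)=0$. By Fubini's
theorem and Lemma~\ref{lm:plane},
\[
\int fD=\frac{2\pi}{\lambda_1}\,(If)(0)=\frac{2\pi}{\lambda_1}\,I(f'),
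\]
where $f'$ is the restriction of $f$ to $x_1=y_1=\xi_1=\eta_1=0$. All
coefficients of $Q_1$ vanish on this subspace, so $Q'f'=0$. The induction
hypothesis applied to $f'$ finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:indep}
Take $h\in C_c^\infty(\rr)$ with $h(0)=1$, and put $s_j=(x_j^2+y_j^2)/2$.
Each factor of
\[
f=\prod_j\big(h(s_j)-\lambda_j^{-1}h'(s_j)\,\eta_j\xi_j\big)
\]
satisfies \eqref{eq:ab}, so $Qf=0$, and $f(0)=1$. Two adapted bases of $W$ are
two oriented coordinate systems on the linear CS manifold $W^*$. Computing the
integral of the form $fD$ in each of them by Proposition~\ref{prop:lin} shows
that they define the same functional $\Loc_W$.
\end{rmk}

\section{Reduction to the linear case}\label{sec:red}

\subsection{The polynomial cutoff}

\begin{lm}\label{lm:cut}
Let $\omega$ be a compactly supported form with $Q\omega=0$, and let $U$ be an
open set containing $X^Q\cap\supp\omega$. Then there is a form $\omega'$ with
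compact support in $U$ such that
\[
Q\omega'=0,\qquad \int_X\omega'=\int_X\omega,\qquad
\omega'|_p=\omega|_p\quad\text{for all }p\in X^Q.
\]
\end{lm}

\begin{proof}
The compact set $K=\supp\omega\setminus U$ lies in the $T$-stable open set
$X\setminus X^Q$. Take a compact neighborhood of $K$ in this open set, and let
$C$ be the union of its $T$-translates. Then $C$ is compact, $T$-stable and
disjoint from $X^Q$.

At each point of $C$ some $Q\theta$ has nonzero value, and for reasons of
parity $\theta$ may be taken odd. So finitely many open sets $V_i$ cover $C$,
each carrying an odd function $\theta_i$ with $Q\theta_i$ invertible. Choose
even functions $\rho_i$, compactly supported in $V_i$, with $\sum\rho_i=1$
near $C$. Using the Haar measure of mass one, put
\[
\alpha=\sum_i\frac{\rho_i}{Q\theta_i}\,\theta_i,\qquad
\sigma=\int_Tg^*\alpha\,dg,\qquad u=1-Q\sigma .
\]
Since $Q\alpha\equiv\sum\rho_i$ modulo $J$, the function $Q\alpha$ has value
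$1$ at every point of $C$. So does its average $Q\sigma$, as $C$ is
$T$-stable. Hence $u$ is a section of $J$ over the interior of $C$, and
$u^N=0$ there for $N$ larger than the odd dimension of $X$. The form
\[
\omega'=u^N\omega
\]
therefore vanishes near $K$, so its support is a compact subset of $U$.

Since $\sigma$ is $T$-invariant and $Q^2\in\tlie_\cc$, we have
$Qu=-Q^2\sigma=0$. Thus $Q(u^l\omega)=0$ for all $l\geq 0$, and
\[
u^l\omega-u^{l+1}\omega=(Q\sigma)\,u^l\omega=Q(\sigma u^l\omega)
\]
has integral zero. This gives the first two assertions. The third holds
because $u(p)=1$ at every fixed point $p$.
\end{proof}

\subsection{Linear coordinates}

\begin{lm}\label{lm:chart}
Let $p$ be an isolated nondegenerate fixed point. Every adapted basis of
$W=T_p^*X$ lifts to an oriented coordinate system centered at $p$ in which the
relations \eqref{eq:rel} hold.
\end{lm}

\begin{proof}
Let $E$ be the real vector space of even functions on $X$ that have real
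values and vanish at $p$. The differential $d_p:E\to W_{0,\rr}$ is surjective
and $T$-equivariant. Choose a linear section $s$ of it. Then
$w\mapsto\int_Tg\cdot s(g^{-1}w)\,dg$ is an equivariant section, and we use it
to regard $x_j,y_j$ as functions on $X$. By equivariance and complex linearity,
these functions satisfy $Q^2x_j=-\lambda_jy_j$ and $Q^2y_j=\lambda_jx_j$.
Together with $\xi_j=Qx_j$ and $\eta_j=Qy_j$, they lift the adapted basis and
satisfy \eqref{eq:rel}.

Since $x_j,y_j$ have real values, these functions define a map
$\Phi:X\to\rr^{2m\mid2m}$. On a small neighborhood of $p$, the underlying map
is an orientation-preserving diffeomorphism onto an open set by the ordinary
inverse function theorem, and the $\xi_j,\eta_j$ form a frame of the bundle
$J/J^2$, whose fiber at $p$ is $W_1$. There $\Phi^*$ induces an isomorphism on
each quotient $J^l/J^{l+1}=\Lambda^l(J/J^2)$. The filtration by powers of $J$
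is finite, so $\Phi^*$ is an isomorphism and $\Phi$ is a chart.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:precise} and~\ref{thm:main}]
The set $X^Q\cap\supp\omega$ is compact and discrete, hence finite. Around its
points $p$ choose disjoint charts $U_p$ as in Lemma~\ref{lm:chart}. By
Lemma~\ref{lm:cut} we may replace $\omega$ by a form supported in
$\bigcup U_p$ without changing either side of the formula.

On $U_p$ we then have $\omega=f_pD$, where $f_p$ has compact support in $U_p$
and $Qf_p=0$. Extend $f_p$ by zero to $\rr^{2m\mid2m}$. Since $D|_p=D_W$ for
$W=T_p^*X$, Proposition~\ref{prop:lin} gives
\[
\int_{U_p}\omega=\frac{(2\pi)^m}{\lambda_1\cdots\lambda_m}\,f_p(0)
=\Loc_{T_p^*X}(\omega|_p).
\]
Summing over $p$ proves Theorem~\ref{thm:precise}. Each $\Loc_{T_p^*X}$ is an
isomorphism, so Theorem~\ref{thm:main} follows.
\end{proof}

\end{document}
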